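\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{mathtools}
\usepackage{stmaryrd}
\hideLIPIcs
\nolinenumbers

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Jb}{\mathbb{J}}
\newcommand{\eps}{\varepsilon_M}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\lmk}[1]{{\vdash_{#1}}}
\newcommand{\rmk}[1]{{\dashv_{#1}}}
\newcommand{\Ax}[1]{\textbf{Ax.#1}}

\title{Weighted Automata and Expressions beyond Pre-Rational Monoids}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\keywords{Weighted Automata and Expressions, Kleene Theorem, Rationally Additive Semirings}
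\ccsdesc{Theory of computation~Formal languages and automata theory}

\begin{document}
\maketitle

\begin{abstract}
Baudru, Dando, Lhote, Monmege, Reynier and Talbot proved that weighted automata and weighted expressions define the same series when labels come from a pre-rational monoid and weights from a rationally additive semiring. Over other monoids some infinite sums are undefined, but the automata and expressions that do have a semantics may still be equally expressive. We determine exactly the monoids for which this happens with every rationally additive semiring. Their class strictly extends the pre-rational one: it contains all full monoids of transformations, of partial injections and of relations, and every monoid is an ideal of one of its members. In contrast, the equivalence fails over every group that is not locally finite, already with rational languages as weights. We also determine the semirings for which it holds over all monoids, among those that have no zero divisors and are smaller than the continuum, and we show that our criterion needs both restrictions.
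\end{abstract}

\section{Introduction}

Since the work of Schützenberger~\cite{Sch61}, weighted automata and rational expressions have been known as two descriptions of the same series over a free monoid. Over a general monoid, an element may label infinitely many runs, and its weight becomes an infinite sum. There are two classical ways around this difficulty~\cite{Saka09}. Graded monoids keep the sums finite, while continuous semirings give a value to all of them. When sums are only partially defined, one has to single out the \emph{valid} automata and expressions, that is, those which have a semantics.

Validity was studied in depth by Lombardy and Sakarovitch~\cite{LoSa13} for automata with $\varepsilon$-transitions. On the axiomatic side, Bloom, Ésik and Kuich~\cite{BEK08} proved a Kleene theorem for semirings whose star is defined on an ideal, and Cranch, Struth and Wagemaker~\cite{CSW25} recently constructed stars of series under finiteness conditions on factorisations. The result closest to ours is due to Baudru, Dando, Lhote, Monmege, Reynier and Talbot~\cite{BDL22}. They take weights in the \emph{rationally additive} semirings of Ésik and Kuich~\cite{EsKu02}, where geometric sums exist but other sums need not. They take labels in a \emph{pre-rational} monoid $M$, meaning that every morphism $A^*\to M$, with $A$ finite, has rational fibres. Under these assumptions, they show that all automata and expressions are valid, and that the two formalisms define the same series.

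For the first conclusion, pre-rationality is easily seen to be necessary: it suffices to let an automaton copy the letters it reads into the semiring of rational languages, as is done for $\Z$ in~\cite[Section~4]{BDL22}. This says nothing about the second conclusion, which is their main theorem. The existence of invalid automata does not prevent the valid ones from having expressions, and one could hope for a Kleene theorem with no hypothesis at all on the monoid.

We show that this hope is false, and we find the exact hypothesis. Let us call $(M,\K)$ a \emph{Kleene pair} if valid $\K$-automata and valid $\K$-expressions over $M$ define the same series. Section~\ref{sec:def} introduces \emph{weakly pre-rational} monoids, by an inductive condition that involves no weights, and Section~\ref{sec:models} presents the two formalisms. Our results are then the following.
\begin{enumerate}
\item In Section~\ref{sec:kleene}, we prove that $(M,\K)$ is a Kleene pair for every rationally additive $\K$ if and only if $M$ is weakly pre-rational.
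\item In Section~\ref{sec:appl}, we show that this covers many monoids that are not pre-rational, such as those of all transformations, partial injections or relations on an infinite set. It also yields expressions for the valid automata over an arbitrary monoid, provided that labels may be taken in an extension of it.
\item In the same section, we prove that a cancellative monoid forms a Kleene pair with all semirings of rational languages only if it is pre-rational. In particular, the Kleene theorem fails over $\Z$.
\item In Section~\ref{sec:semiring}, we fix a semiring $\K$ without zero divisors and of cardinality less than $2^{\aleph_0}$. We prove that it forms a Kleene pair with every monoid if and only if every morphism $A^*\to\K$ can be summed over every language. Appendix~\ref{app:ex} shows that neither restriction on $\K$ can be removed from this statement.
\end{enumerate}

The authors of~\cite{BDL22} describe their theorem as a compromise between assumptions on labels and assumptions on weights. Items~1 and~4 give the exact price of each extreme choice: what the monoid must satisfy if the rationally additive semiring is arbitrary, and what the semiring must satisfy if the monoid is arbitrary.

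\section{Monoids and semirings}\label{sec:def}

We write $\eps$ for the neutral element of a monoid $M$. The letters $A$, $B$ and $\Gamma$ denote finite alphabets. The \emph{fibres} of a partial map $f$ from $A^*$ to $M$ are the non-empty languages $f^{-1}(m)$.

We use the unambiguous rational operations on partial maps. The \emph{union} $f\sqcup g$ is defined when the domains are disjoint. The \emph{product} $f\cdot g$, which maps $uv$ to $f(u)g(v)$, is defined when each word has at most one factorisation $uv$ with $u\in\dom f$ and $v\in\dom g$. The \emph{star} $f^*$, which maps $u_1\cdots u_n$ to $f(u_1)\cdots f(u_n)$, is defined when each word has at most one factorisation into words of $\dom f$. For $x\in M$, the \emph{translations} $xf$ and $fx$ map $w$ to $xf(w)$ and $f(w)x$ respectively. They are the products of $f$ with the one-point map $\varepsilon\mapsto x$.

\begin{definition}
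The \emph{pre-rational maps} from $A^*$ to $M$ form the least class that contains the maps defined on at most one word, and that is closed under union, product and star whenever all fibres of the result are rational.
\end{definition}

Such maps have a rational domain and rational fibres. We need three further properties.

\begin{lemma}\label{lem:maps}
\begin{enumerate}
\item The restriction of a pre-rational map to a rational language is pre-rational.
\item Morphisms with rational fibres are pre-rational, and so are constant maps with a rational domain.
\item If $f$ is a pre-rational map on $\Gamma^*$ and a morphism $e\colon\Gamma^*\to A^*$ is injective on $\dom f$, then the map $e(z)\mapsto f(z)$ is pre-rational.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first item, fix a complete deterministic automaton with states $1,\dots,n$, and let $L_{pq}$ be the set of words leading from $p$ to $q$. It suffices to show that all restrictions $f|L_{pq}$ are pre-rational, which we do by induction on the construction of $f$. Every intermediate result below is a restriction of $f$ to a rational language, and hence has rational fibres.

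The base case and the case of a union are clear. If $f=g\cdot h$, then $f|L_{pq}=\bigsqcup_r (g|L_{pr})\cdot(h|L_{rq})$. If $f=g^*$, we follow McNaughton and Yamada~\cite{MY60}. Let $f^k_{pq}$ be the restriction of $f$ to the words $u_1\cdots u_\ell\in L_{pq}$, with $\ell\geq1$ and $u_i\in\dom g$, such that $u_1\cdots u_i$ leads from $p$ to a state at most $k$ for all $0<i<\ell$. Then $f^0_{pq}=g|L_{pq}$ and
\[f^k_{pq}=f^{k-1}_{pq}\sqcup f^{k-1}_{pk}\cdot(f^{k-1}_{kk})^*\cdot f^{k-1}_{kq}.\]
These operations are unambiguous, by determinism and by uniqueness of the factorisation over $\dom g$. Finally, $f|L_{pq}$ is $f^n_{pq}$, extended by $\varepsilon\mapsto\eps$ when $p=q$.

For the second item, a morphism is the star of its restriction to the letters. A constant map with a rational domain is a translation of a restriction of the trivial morphism.

For the third item, we may assume that $f$ is non-empty, and hence has a construction in which the empty map does not occur. Injectivity of $e$ then passes from the domain of each result to the domains of its operands. Applying $e$ throughout the construction therefore keeps the operations unambiguous, and it keeps the fibres rational.
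\end{proof}

Thus a monoid is pre-rational in the sense of~\cite{BDL22} exactly when all morphisms from finitely generated free monoids into it are pre-rational maps. We weaken this requirement as follows.

\begin{definition}\label{def:weak}
Let $\mu\colon A^*\to M$ be a morphism. A partial map from $A^*$ to $M$ is \emph{$\mu$-admissible} if each of its fibres is rational or is a fibre of $\mu$. The \emph{$\mu$-constructible} maps form the least class that
\begin{itemize}
\item contains the pre-rational maps and the constant maps whose domain is a fibre of $\mu$;
\item is closed under union and under left and right translations whenever the result is $\mu$-admissible.
\end{itemize}
The monoid $M$ is \emph{weakly pre-rational} if, for every $A$, every morphism $\mu\colon A^*\to M$ is $\mu$-constructible.
\end{definition}

In other words, non-rational fibres are tolerated, provided that each of them appears in one piece, after all products and stars have been performed. Pre-rational monoids are weakly pre-rational, and Section~\ref{sec:appl} gives further examples.

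We now turn to weights.

\begin{definition}[\cite{EsKu02}]
A \emph{rationally additive} semiring is a semiring $\K$ in which some countable families, called \emph{summable}, are assigned a sum in $\K$, subject to the following axioms.
\begin{description}
\item[Ax.1] Finite families are summable, with their ordinary sum.
\item[Ax.2] Each family $(\alpha^n)_{n\in\N}$ is summable.
\item[Ax.3] If $(\alpha_i)_i$ has sum $\alpha$, then $(\beta\alpha_i)_i$ has sum $\beta\alpha$ and $(\alpha_i\beta)_i$ has sum $\alpha\beta$.
\item[Ax.4] If a family is split into countably many summable blocks, and the family of block sums has sum $\alpha$, then the whole family has sum $\alpha$.
\item[Ax.5] If a family with sum $\alpha$ is split into countably many summable blocks, then the family of block sums has sum $\alpha$.
\end{description}
\end{definition}

From now on, $\K$ is always rationally additive. Reindexing a family, or inserting or deleting zeros, affects neither its summability nor its sum~\cite{EsKu02}. We accordingly allow arbitrary index sets when only countably many terms are non-zero. By \Ax4 and \Ax5, the termwise sum of two summable families is summable. We shall also use the standard fact that
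\begin{equation}\label{eq:pos}
\textstyle\sum_i\alpha_i=0\quad\text{implies}\quad\alpha_j=0\text{ for all }j.
\end{equation}
Indeed, countably infinitely many copies of the family have sum $0$ by \Ax4. One more term $\alpha_j$ only changes the indexing, so that $\alpha_j+0=0$.

Examples arise by taking a semiring in which all countable sums exist and satisfy the axioms, choosing a subsemiring $\K$ closed under $\alpha^*=\sum_n\alpha^n$, and declaring a family summable when its sum lies in $\K$. This gives $\Q_+\cup\{\infty\}$, the tropical semiring over $\Q\cup\{\pm\infty\}$, and the semiring $\Rat(B^*)$ of rational languages.

\begin{lemma}[{\cite[Section~3]{BDL22}}]\label{lem:rat}
If $\pi\colon A^*\to\K$ is a multiplicative morphism and $L\subseteq A^*$ is rational, then $(\pi(w))_{w\in L}$ is summable.
\end{lemma}

\section{Weighted Automata and Expressions}\label{sec:models}

We use the models of~\cite{BDL22}, over an arbitrary monoid $M$. A \emph{series} is a map from $M$ to $\K$.

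A \emph{$\K$-automaton} $\Ac$ over $M$ has a finite set $Q$ of states, some of them initial and some final, and a finite set $\Delta\subseteq Q\times M\times\K\times Q$ of transitions. Labels and weights of transitions extend to morphisms $\lambda\colon\Delta^*\to M$ and $\pi\colon\Delta^*\to\K$. The \emph{accepting runs} are the non-empty\footnote{An empty run can be simulated by a transition with label $\eps$ and weight $1$.} paths from an initial to a final state. They form a rational language $R\subseteq\Delta^*$. The automaton is \emph{valid} if
\[\sem\Ac(m)=\sum_{w\in R\cap\lambda^{-1}(m)}\pi(w)\]
exists for all $m\in M$, and the series $\sem\Ac$ is then its semantics.

A \emph{$\K$-expression} over $M$ is built from atoms $k\in\K$ and $m\in M$ by binary sums, binary products and stars. The series $\sem k$ has value $k$ at $\eps$, the series $\sem m$ has value $1$ at $m$, and both vanish elsewhere. Further, $\sem{U+V}=\sem U+\sem V$ and
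\[\sem{U\cdot V}(m)=\sum_{m_1m_2=m}\sem U(m_1)\sem V(m_2),\qquad \sem{U^*}(m)=\sum_{n\in\N}\sem{U^n}(m),\]
where $U^0=1$ and $U^{n+1}=U\cdot U^n$. The \emph{components} of $W$ are its subexpressions, together with the powers $U^n$ for each subexpression $U^*$. These are the expressions whose semantics enters the definition of $\sem W$, and $W$ is \emph{valid} if they all have a semantics at every element of $M$.

If a valid expression has a non-zero semantics, we may assume it to be \emph{reduced}, meaning that no subexpression has semantics $0$. Indeed, a maximal subexpression with semantics $0$ is an operand either of a sum, from which we delete it, or of a star, which we replace by $1$.

It is convenient to express validity through single sums. We give each atom one \emph{parse}, and let
\[\Par(U+V)=\Par(U)\sqcup\Par(V),\qquad\Par(U\cdot V)=\Par(U)\times\Par(V),\]
and $\Par(U^*)=\bigsqcup_n\Par(U^n)$. A parse $p$ spells a sequence of atoms. Its label is the product of those in $M$, and its weight $\pi(p)$ is the product of those in $\K$. We write $\Par_m(U)$ for the set of parses with label $m$. The next lemma is a variant of the main lemma of~\cite[Section~4]{BDL22}, with the powers made explicit.

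\begin{lemma}\label{lem:parse}
An expression $W$ is valid if and only if $\sum_{p\in\Par_m(U)}\pi(p)$ exists for every component $U$ of $W$ and every $m\in M$. This sum is then $\sem U(m)$.
\end{lemma}
\begin{proof}
The formula holds for atoms. Suppose that it holds for $U$ and $V$. It then holds for $U+V$ by \Ax4. The set $\Par_m(U\cdot V)$ splits into the blocks $\Par_{m_1}(U)\times\Par_{m_2}(V)$ with $m_1m_2=m$, and such a block has sum $\sem U(m_1)\sem V(m_2)$ by \Ax3 and \Ax4. By \Ax4 and \Ax5, the sum over $\Par_m(U\cdot V)$ exists if and only if $\sem{U\cdot V}(m)$ does, and the two agree. This applies in particular to powers. Once the formula holds for all $U^n$, the same argument applies to $U^*$, with the blocks $\Par_m(U^n)$. Both implications follow by induction.
\end{proof}

One half of the Kleene theorem needs no hypothesis, as is implicit in~\cite[Section~5]{BDL22}.

\begin{proposition}\label{prop:easy}
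The semantics of a valid $\K$-expression over any monoid $M$ is the semantics of a valid $\K$-automaton over $M$.
\end{proposition}
\begin{proof}
We use a form of Thompson's construction~\cite{Tho68}, with one initial and one final state. An atom gives a single transition. All other transitions have label $\eps$ and weight $1$. For a product, we link the two automata in series. For a sum, we link them in parallel between a fresh initial state and a fresh final state. For a star, we take fresh states $i\to h\to f$, with $i$ initial and $f$ final, and we link $h$ to the old initial state and the old final state to $h$. Accepting runs are then in bijection with parses, with the same labels and weights, and Lemma~\ref{lem:parse} concludes.
\end{proof}

Hence $(M,\K)$ is a Kleene pair exactly when every valid automaton has an equivalent valid expression.

\section{The Exact Range of the Kleene Theorem}\label{sec:kleene}

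We can now state our main result.

\begin{theorem}\label{thm:main}
For every monoid $M$, the following are equivalent:
\begin{enumerate}
\item $M$ is weakly pre-rational;
\item $(M,\K)$ is a Kleene pair for every rationally additive semiring $\K$;
\item $(M,\K)$ is a Kleene pair for every countable rationally additive semiring $\K$.
\end{enumerate}
\end{theorem}

As the second condition implies the third, two implications remain to be proved.

\medskip\noindent\textbf{From Constructions to Expressions.}
Let $M$ be weakly pre-rational, and let $\Ac$ be a valid automaton, with $\Delta$, $\lambda$, $\pi$ and $R$ as above. For a $\lambda$-admissible map $f$, put
\[s_f(m)=\sum_{w\in R\cap f^{-1}(m)}\pi(w).\]
This sum exists by Lemma~\ref{lem:rat} if $f^{-1}(m)$ is rational, and by validity of $\Ac$ if it is a fibre of $\lambda$. We show by induction that $s_f$ has a valid expression for every $\lambda$-constructible $f$. This suffices, since $s_\lambda=\sem\Ac$.
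\begin{itemize}
\item If $f$ is pre-rational, so is $f|R$ by Lemma~\ref{lem:maps}. We read a construction of $f|R$ as an expression, replacing each one-point map $w\mapsto m$ by $\pi(w)\cdot m$. We may assume that the empty map does not occur, since otherwise it can be removed or $s_f=0$. Apart from the atoms, each component $U$ then corresponds to a map $g$ with rational fibres. Indeed, $g$ is either a step of the construction, or a power $h^n$, which is the restriction of a step $h^*$ to the rational language $(\dom h)^n$. By unambiguity, the parses of $U$ correspond bijectively to the words $w\in\dom g$, with label $g(w)$ and weight $\pi(w)$. By Lemmas~\ref{lem:rat} and~\ref{lem:parse}, the expression is valid and has semantics $s_f$.
\item If $f$ has domain $\lambda^{-1}(m)$ and constant value $m'$, we take $k\cdot m'$, where $k=\sem\Ac(m)\in\K$.
\item If $f=g\sqcup h$, then $s_f=s_g+s_h$ by \Ax4, and we add the two expressions.
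\item If $f=xg$ and $W$ is a valid expression for $s_g$, we take $x\cdot W$. The set $f^{-1}(m)$ splits into the sets $g^{-1}(m')$ with $xm'=m$. Since $s_f(m)$ and all $s_g(m')$ exist, \Ax5 shows that $\sum_{xm'=m}s_g(m')$ exists and equals $s_f(m)$. Right translations are symmetric.
\end{itemize}

\medskip\noindent\textbf{From Expressions to Constructions.}
For the converse, we design an automaton whose expressions all reveal a construction of a given morphism. It consists of two copies of the morphism, told apart by end markers. Given $A$, let
\[\Gamma=A\sqcup\{\lmk1,\lmk2,\rmk1,\rmk2\},\qquad T_j=\lmk jA^*\rmk j,\qquad T=T_1\cup T_2.\]
No word of $T$ has a proper factor in $T$. The markers prevent a product from working on both copies at once, in the following sense.

\begin{lemma}\label{lem:mark}
Let $X,Y\subseteq\Gamma^*$ be non-empty and different from $\{\varepsilon\}$, with $XY\subseteq T$. Then $XY\subseteq T_j$ for some $j$, and no word of $X\cup Y$ has a factor in $T$.
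\end{lemma}
\begin{proof}
Pick non-empty words $u\in X$ and $v\in Y$, with $uv\in T_j$. Then $u\in\lmk jA^*$ and $v\in A^*\rmk j$. Now $Xv\subseteq T$ forces $X\subseteq\lmk jA^*$, and $uY\subseteq T$ forces $Y\subseteq A^*\rmk j$.
\end{proof}

Assume the third condition of the theorem, and fix a morphism $\mu\colon A^*\to M$. Let $\Sb$ be the semiring of all series over $\Gamma^*$ with coefficients in $\N\cup\{\infty\}$, in which all sums exist. We identify languages with their characteristic series. For a fibre $F$ of $\mu$, put
\[[F]=\lmk1F\rmk1\cup\lmk2F\rmk2.\]
Let $\K$ be the least subsemiring of $\Sb$ that is closed under star and contains the letters of $\Gamma$ and all the languages $[F]$. It is countable, and it is rationally additive when the summable families are those whose sum lies in $\K$. Moreover,
\begin{equation}\label{eq:K}
\text{the support of each $k\in\K$ is rational or contains a language $u[F]v$,}
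\end{equation}
with $u,v\in\Gamma^*$. Indeed, this holds for the generators and is preserved by sum, product and star.

Consider the automaton with initial state $i$, final state $f$, two further states $1$ and $2$, and transitions
\[(i,\eps,\lmk j,j),\qquad(j,\mu(a),a,j),\qquad(j,\eps,\rmk j,f)\qquad(a\in A,\ j\in\{1,2\}).\]
Its value at $m$ is $[\mu^{-1}(m)]$ if $m\in\mu(A^*)$, and $0$ otherwise. It is therefore valid, and by assumption it has an equivalent valid expression $W$, which we take to be reduced.

We first interpret the subexpressions $U$ of $W$ as partial maps. Put $\|U\|=\sum_m\sem U(m)\in\Sb$. This operation commutes with sum, product and star, and $\|W\|=T$. As $W$ is reduced, descending from $W$ to $U$ gives words $u,v$ with $u\|U\|v\leq\|W\|$ coefficientwise. All coefficients of $\|U\|$ are thus $0$ or $1$. Consequently, the values $\sem U(m)$ are pairwise disjoint languages, and there is a non-empty partial map $g_U$ from $\Gamma^*$ to $M$ with $g_U^{-1}(m)=\sem U(m)$. For the same reason, the operations are unambiguous:
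\[g_{U+V}=g_U\sqcup g_V,\qquad g_{U\cdot V}=g_U\cdot g_V,\qquad g_{U^*}=g_U^*.\]
Descending from $W$ to $U$ again, we obtain $u,v\in\Gamma^*$ and $x,y\in M$ such that
\begin{equation}\label{eq:context}
uzv\in T\quad\text{and}\quad g_W(uzv)=x\,g_U(z)\,y\qquad\text{for all }z\in\dom g_U.
\end{equation}

\begin{lemma}\label{lem:fibre}
Every non-rational fibre of $g_U$ equals $[F]$ for some fibre $F$ of $\mu$.
\end{lemma}
\begin{proof}
Such a fibre $G$ belongs to $\K$, since $W$ is valid. By~\eqref{eq:K}, it contains some $u'[F]v'$. By~\eqref{eq:context}, we have $uu'[F]v'v\subseteq T$, which forces $u=u'=v=v'=\varepsilon$. Then $[F]\subseteq G$, and~\eqref{eq:context} shows that $g_W$ is constant on $G$. Since $[F]$ is a fibre of $g_W$, we get $G=[F]$.
\end{proof}

For a subexpression $U$ with $\dom g_U\subseteq T$, define a partial map on $A^*$ by $f_U(w)=g_U(\lmk1w\rmk1)$. It is $\mu$-admissible by Lemma~\ref{lem:fibre}. We show by induction that it is $\mu$-constructible. Note that $U$ is neither a star nor an atom of $M$, because $\varepsilon\notin T$.
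\begin{itemize}
\item If $U$ is an atom of $\K$, then $f_U$ is constant, and its domain is rational or a fibre of $\mu$. We conclude by Lemma~\ref{lem:maps} or by Definition~\ref{def:weak}.
\item If $U=U_1+U_2$, then $f_U=f_{U_1}\sqcup f_{U_2}$.
\item If $U=U_1\cdot U_2$ and $\dom g_{U_1}=\{\varepsilon\}$, then $f_U$ is a left translation of $f_{U_2}$. The case $\dom g_{U_2}=\{\varepsilon\}$ is symmetric.
\item For any other product, Lemma~\ref{lem:mark} applies. The domain of $g_U$ lies in a single $T_j$. For a proper subexpression $V$ of $U$, the words of $\dom g_V$ are factors of words in the domains of the two operands, so none of them is in $T$. As $[F]$ meets both $T_1$ and $T_2$, Lemma~\ref{lem:fibre} shows that $g_U$ and all these $g_V$ have rational fibres. The maps of atoms are constant, hence pre-rational, and it follows that $g_U$ is pre-rational. If $j=2$, then $f_U$ is empty. If $j=1$, then $f_U$ is obtained by erasing the markers, and is pre-rational by Lemma~\ref{lem:maps}.
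\end{itemize}
Since $f_W=\mu$, the morphism $\mu$ is $\mu$-constructible. This completes the proof of Theorem~\ref{thm:main}.

\section{Applications to Transformation Monoids and Groups}\label{sec:appl}

We now locate familiar monoids on either side of the boundary given by Theorem~\ref{thm:main}.

\medskip\noindent\textbf{Transformation Monoids.}
Some monoids have enough room to compute a product and, alongside it, the number of its factors. The second computation makes all fibres finite, and two translations discard it at the end.

\begin{proposition}\label{prop:room}
Let $t,x_0,x_1,y_0,y_1\in M$ be such that the powers of $t$ are pairwise distinct and $x_0y_0=x_1y_1=\eps$. Suppose that for each $m\in M$ there is $\hat m\in M$ with $x_0\hat m=mx_0$ and $x_1\hat m=tx_1$. Then $M$ is weakly pre-rational.
\end{proposition}
\begin{proof}
Given $\mu\colon A^*\to M$, define a morphism $\nu$ by $\nu(a)=\widehat{\mu(a)}$. Since $x_1\nu(w)y_1=t^{|w|}$, its fibres are finite, and it is pre-rational. The translation $x_0\nu=\mu x_0$ has the same fibres as $\mu$, because $x_0y_0=\eps$. It is thus $\mu$-constructible, and so is $(x_0\nu)y_0=\mu$.
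\end{proof}

\begin{corollary}
Let $M$ be the monoid of all maps, of all partial maps, of all partial injections or of all binary relations on a set, or the monoid of all endomorphisms of an infinite-dimensional vector space. Then $(M,\K)$ is a Kleene pair for every rationally additive $\K$.
\end{corollary}
\begin{proof}
Finite monoids are pre-rational, so let the set be infinite, and split it into two copies of itself. We compose from left to right. Let $x_0,x_1$ be the two injections, let $y_i$ be an element of $M$ inverting $x_i$ on its image, and let $t$ be a permutation of infinite order. We let $\hat m$ act as $m$ on the first copy and as $t$ on the second. For vector spaces, use a direct sum of two copies.
\end{proof}

The infinite monoids in this list contain $\Z$, so none of them is pre-rational.

\medskip\noindent\textbf{Arbitrary Monoids.}
As in Nivat's decomposition of rational transductions~\cite{Niv68}, one can also postpone the evaluation of labels. Given $M$, let $M^*$ be the free monoid on the set $M$, and let $\widetilde M=M^*\sqcup M$. Let $\rho\colon\widetilde M\to M$ be evaluation on $M^*$ and the identity on $M$. The product of $p,q\in\widetilde M$ is their concatenation if both lie in $M^*$, and $\rho(p)\rho(q)\in M$ otherwise. This makes $\widetilde M$ a monoid, of which $M$ is both an ideal and a quotient.

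\begin{corollary}
For every monoid $M$, the monoid $\widetilde M$ is weakly pre-rational. A series $s\colon M\to\K$ is the semantics of a valid automaton over $M$ if and only if its extension by $0$ is the semantics of a valid expression over $\widetilde M$.
\end{corollary}
\begin{proof}
Given $\mu\colon A^*\to\widetilde M$, let $A_0$ be the set of letters mapped into $M^*$. Define $\nu\colon A^*\to M^*$ as $\mu$ on $A_0$, and let it send any other letter $a$ to the one-letter word $\mu(a)$. Being a morphism between free monoids, $\nu$ has rational fibres. Now $\mu$ is the union of $\nu|A_0^*$ and of the translation of $\nu|(A^*\setminus A_0^*)$ by the element $\eps$ of the ideal $M$. This translation is the restriction of $\mu$ to $\mu^{-1}(M)$, hence is $\mu$-admissible. So $\mu$ is $\mu$-constructible.

An automaton over $M$ is also one over $\widetilde M$, and Theorem~\ref{thm:main} gives the required expression. Conversely, take the automaton of Proposition~\ref{prop:easy}, which has no parallel transitions, and apply $\rho$ to its labels. By \Ax4, the result is valid and has semantics $s$.
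\end{proof}

\medskip\noindent\textbf{Groups and Cancellative Monoids.}
A translation only helps when it merges infinitely many fibres. This gives a simple obstruction.

\begin{proposition}
Let $\mu\colon A^*\to M$ be a morphism. Suppose that there are infinitely many $m\in M$ such that $\mu^{-1}(m)$ is not rational and, for all $x,y\in M$, the equation $xzy=m$ has finitely many solutions $z$. Then $M$ is not weakly pre-rational.
\end{proposition}
\begin{proof}
If $\mu$ is $\mu$-constructible, distributing translations over unions writes it as a finite union of constant maps and of maps $xfy$ with $f$ pre-rational. Take $m$ as in the statement, different from the values of the constant maps. Then $\mu^{-1}(m)$ is a finite union of fibres of pre-rational maps, a contradiction.
\end{proof}

This excludes the monoid of $n\times n$ rational matrices, using the powers of twice the identity. It also excludes the bicyclic monoid $\langle a,b\mid ab=1\rangle$, where multiplication by a generator is at most two-to-one and the fibre of $a^k$ meets $a^*b^*$ in $\{a^{k+n}b^n\mid n\in\N\}$.

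The semiring that witnesses these failures is built for the purpose. For cancellative monoids, a growth argument shows that rational languages already suffice.

\begin{theorem}\label{thm:canc}
For a cancellative monoid $M$, the following are equivalent:
\begin{enumerate}
\item $M$ is pre-rational;
\item $M$ is weakly pre-rational;
\item $(M,\Rat(B^*))$ is a Kleene pair for every finite alphabet $B$.
\end{enumerate}
For a group, they hold if and only if it is locally finite.
\end{theorem}
\begin{proof}
The last assertion follows from Anisimov's theorem~\cite{Ani71}: in a finitely generated group, the words representing the identity form a rational language if and only if the group is finite. In view of Theorem~\ref{thm:main}, it remains to refute the third condition when some morphism $\mu\colon A^*\to M$ has a non-rational fibre.

\emph{The automaton.} Let $P_n=\{\mu(u)\mid u\in A^*,\ |u|\leq n\}$ and $p(n)=|P_n|$. The image of $\mu$ is infinite, so the sets $P_n$ increase strictly and $p(n)>n$. Let $B=A\sqcup\{c\}$, and set $\mu(c)=\eps$. For $w\in B^*$, let $h(w)$ be the larger of the number of occurrences of $c$ in $w$ and the length of a longest factor of $w$ in $A^*$. Then $h(uv)\leq h(u)+h(v)$, and only finitely many words satisfy $h(w)\leq n$. Cutting words into blocks of length at most $n$ separated by $c$, we see that
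\begin{equation}\label{eq:square}
P_{n^2}\subseteq\{\mu(\gamma)\mid\gamma\in B^*,\ h(\gamma)\leq n\}.
\end{equation}
Consider the relation
\[\Omega=\{(w,m)\in B^*\times M\mid m=\mu(w)\text{ or }m\in P_{h(w)}\}.\]
With $I=B\times\{\eps\}$, it equals
$\{(b,\mu(b))\mid b\in B\}^*\cup\big(I\cup(\{c\}\times P_1)\big)^*\cup I^*(A\times P_1)^*I^*$.
This description yields a $\Rat(B^*)$-automaton whose value at $m$ is $\{w\mid(w,m)\in\Omega\}$. Each of these languages is empty or cofinite, so the automaton is valid.

Suppose that it has an equivalent valid expression. A subexpression $U$ defines the relation $\{(w,m)\mid w\in\sem U(m)\}$, and the three operations become union, product and star in $B^*\times M$. We use the words \emph{domain} and \emph{fibre} for relations as we did for maps. Expand the atoms of $\Rat(B^*)$ into rational expressions, and distribute products over the unions that lie outside all stars. This writes $\Omega$ as a finite union of products $S_1\cdots S_r$, where each $S_j$ is either a singleton or a submonoid with a rational domain and rational fibres. Let $q$ bound the lengths $r$. Call $S_j$ \emph{dense} if every word of $A^*$ is a factor of a word in its domain. A dense $S_j$ is necessarily a submonoid.

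\emph{Dense factors disagree with $\mu$.} We claim that each dense $S_j$ contains pairs $(w,m)$ and $(w',m')$ such that
\begin{equation}\label{eq:disagree}
\text{exactly one of the equalities $m=m'$ and $\mu(w)=\mu(w')$ holds.}
\end{equation}
Otherwise, writing $D$ for its domain, the fibres of $\mu|D$ are those of $S_j$, hence rational. By density, a trim automaton for $D$ provides finitely many pairs of words $(\alpha,\beta)$ such that each $w\in A^*$ satisfies $\alpha w\beta\in D$ for one of them. By cancellation, for every $m\in M$,
\[A^*\cap\mu^{-1}(m)=\bigcup_{(\alpha,\beta)}\big\{w\in A^*\mid\alpha w\beta\in D\cap\mu^{-1}\big(\mu(\alpha)\,m\,\mu(\beta)\big)\big\}.\]
This language is rational, contrary to the choice of $\mu$. We fix two pairs satisfying~\eqref{eq:disagree} in each dense $S_j$.

\emph{Counting.} By concatenating missing factors, choose $t\in A^+$ that is not a factor of any word in the domain of any non-dense $S_j$. Put $z=t^q$. For each $\gamma\in B^*$, choose a factorisation of $(z\gamma,\mu(z\gamma))\in\Omega$ along one of the products $S_1\cdots S_r$. A concatenation of at most $q$ words that avoid $t$ cannot contain $t^q$. Hence this product has a first dense factor $S_j$, and it is reached before the end of $z$. We can thus write $z=uu'$ with
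\[(u,x)\in S_1\cdots S_{j-1},\qquad(u'\gamma,y)\in S_j\cdots S_r,\qquad xy=\mu(z)\mu(\gamma).\]
The \emph{type} of $\gamma$ consists of the product, $u$ and $x$. There are finitely many types. Indeed, for a fixed $(v_0,y_0)\in S_j\cdots S_r$, the element $xy_0$ lies in the finite set $\{\mu(uv_0)\}\cup P_{h(uv_0)}$, and it determines $x$.

Let $(w,m)$ and $(w',m')$ be the pairs fixed in $S_j$. Since $S_j$ is a submonoid, $\Omega$ contains $(uwu'\gamma,xmy)$ and $(uw'u'\gamma,xm'y)$. By cancellation and~\eqref{eq:disagree}, these pairs cannot both lie in the graph of $\mu$. So $xmy$ or $xm'y$ belongs to $P_{h(\gamma)+C}$, for a constant $C$ independent of $\gamma$. For words $\gamma$ of a given type with $h(\gamma)\leq n$, this leaves at most $2p(n+C)$ values of $y$, and $y$ determines $\mu(\gamma)$. By~\eqref{eq:square}, there is a constant $C'$ with
\[p(n^2)\leq C'p(2n)\qquad\text{for all }n\geq C.\]
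Take an integer $d\geq\max(C,2)$ and $n_k=2d^{2^k}$, so that $n_k^2=2n_{k+1}$. We get $d^{2^k}<p(2n_k)\leq(C')^kp(2n_0)$ for all $k$, which is impossible.
\end{proof}

\section{Fixing the Semiring}\label{sec:semiring}

We now exchange the roles of labels and weights, and ask which semirings form a Kleene pair with every monoid.

\begin{definition}
A rationally additive semiring $\K$ is \emph{locally complete} if $(\pi(w))_{w\in L}$ is summable for every finite alphabet $A$, every morphism $\pi\colon A^*\to\K$ and every language $L\subseteq A^*$.
\end{definition}

\begin{theorem}\label{thm:semiring}
Let $\K$ be a rationally additive semiring without zero divisors and of cardinality less than $2^{\aleph_0}$. Then $(M,\K)$ is a Kleene pair for every monoid $M$ if and only if $\K$ is locally complete.
\end{theorem}
\begin{proof}
If $\K$ is locally complete, the translation of~\cite[Section~5]{BDL22} applies. Take an unambiguous rational expression for the accepting runs of an automaton~\cite{BEGO71}, and replace each transition $\delta$ by $\pi(\delta)\cdot\lambda(\delta)$. The sums required by Lemma~\ref{lem:parse} are finite or are sums of $\pi$ over languages, so they exist.

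Conversely, suppose that $(\pi(w))_{w\in L}$ is not summable, where $L\subseteq A^*$. In particular, $1\neq0$. Let $B=A\sqcup\{c\}$ with $\pi(c)=1$, and define $\Gamma$, $T_1$, $T_2$ and $T$ as in Section~\ref{sec:kleene}, with $B$ in place of $A$. We build $2^{\aleph_0}$ quotients of $\Gamma^*$, each with a valid automaton, so that no expression can serve two of them.

For an infinite set $X$ of positive integers, choose an injection $\iota\colon A^*\times\N\to X$. Write $w_k=wc^{\iota(w,k)}$, and let $H_X$ be the set of all these words. For $k\in\N$, put
\[Z_k=\{\lmk1w_k\rmk1\mid w\in L\}\cup\{\lmk2w_k\rmk2\mid w\in A^*\setminus L\}.\]
Let $M_X$ be the quotient of $\Gamma^*$ that identifies, for each $k$, all the words of $Z_k$. The sets $Z_k$ are disjoint, and no word of $T$ has a proper factor in $T$. Hence each $Z_k$ is an element of $M_X$, and every other word of $T$ is alone in its class. Let $\Ac_X$ be the automaton over $M_X$ with initial state $i$, final state $f$ and transitions
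\[(i,\lmk j,1,j),\qquad(j,b,\pi(b),j),\qquad(j,\rmk j,1,f)\qquad(b\in B,\ j\in\{1,2\}).\]
Its value at $Z_k$ is $\sum_{w\in A^*}\pi(w)$, which exists by Lemma~\ref{lem:rat}. Any other element labels at most one accepting run, so $\Ac_X$ is valid.

Suppose that $W$ is a valid reduced expression equivalent to $\Ac_X$. Replacing each label by a representative word turns $W$ into an expression $W'$ over $\Gamma^*$, and each subexpression $U$ into a subexpression $U'$. These are valid, as are all expressions over a pre-rational monoid~\cite[Section~4]{BDL22}. By Lemma~\ref{lem:parse} and \Ax5,
\begin{equation}\label{eq:lift}
\sem U(m)=\sum_{z\in m}\sem{U'}(z)\qquad\text{for all }m\in M_X.
\end{equation}
So the support of each $\sem{U'}$ is non-empty, and by~\eqref{eq:pos} that of $\sem{W'}$ lies in $T$. By~\eqref{eq:pos} and the absence of zero divisors, the support of a sum is the union of the supports, that of a product is their concatenation, and that of a star contains $\varepsilon$.

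We claim that $(\sem{U'}(z))_{z\in Z_k\cap T_1}$ is summable whenever the support of $\sem{U'}$ lies in $T$. If the support lies in $T_1$, this follows from~\eqref{eq:lift}, and if it lies in $T_2$, the family is zero. Otherwise, by Lemma~\ref{lem:mark}, $U'$ is a sum, or a product in which one operand has support $\{\varepsilon\}$. The claim follows by induction, using termwise sums in the first case and \Ax3 in the second.

Put $r(v)=\sem{W'}(\lmk1v\rmk1)$ and $D(W')=\{v\in B^*\mid r(v)\neq\pi(v)\}$. By~\eqref{eq:lift}, we have $D(W')\subseteq H_X$. For each $k$, the family $(r(w_k))_{w\in L}$ is summable by the claim, whereas $(\pi(w_k))_{w\in L}=(\pi(w))_{w\in L}$ is not. Thus $D(W')$ contains a word $w_k$ for every $k$, and is infinite.

There are $2^{\aleph_0}$ infinite sets $X$ with pairwise finite intersections: number the nodes of the infinite binary tree and take its branches. The corresponding sets $H_X$ also have pairwise finite intersections, because each exponent of $c$ occurs in at most one word of $H_X$. An expression $W'$ over $\Gamma^*$ therefore arises from at most one of these $X$. As there are fewer than $2^{\aleph_0}$ such expressions, some $\Ac_X$ has no equivalent valid expression.
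\end{proof}

For example, the tropical semiring over $\Q\cup\{\pm\infty\}$ is locally complete, since the finite values of a morphism have a common denominator. The semiring $\Q_+\cup\{\infty\}$ is not, since $\sum_n2^{-n^2}$ is irrational. With these weights, the Kleene theorem therefore fails over some finitely generated monoid.

\section{Conclusion}

Pre-rationality is the exact condition for all automata to be valid over all rationally additive semirings. We have shown that the equivalence of automata and expressions has a different exact condition, weak pre-rationality. The two agree on cancellative monoids and differ on monoids of transformations.

We have not characterised the individual Kleene pairs $(M,\K)$. A concrete case to examine is that of $\Q_+\cup\{\infty\}$ with a free group of rank two, or with $\Z^2$. We also have no criterion replacing Theorem~\ref{thm:semiring} for large semirings or for semirings with zero divisors, and the appendix shows that it cannot be local completeness.

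\appendix

\section{Two semirings that are not locally complete}\label{app:ex}

We show that both hypotheses of Theorem~\ref{thm:semiring} are needed.

\begin{proposition}
There are rationally additive semirings that are not locally complete and yet form a Kleene pair with every monoid. One of them is countable. Another has no zero divisors and has cardinality $2^{\aleph_0}$.
\end{proposition}

\noindent\textbf{Good Families.}
Let $S=\N[\xi,\zeta]\cup\{\infty\}$, where $\infty$ absorbs sums, and absorbs products with non-zero elements. A sum with infinitely many non-zero terms is $\infty$. All countable sums then exist in $S$ and satisfy the axioms. Let $S_\xi=\N[\xi]\cup\{\infty\}$ and $S_\zeta=\N[\zeta]\cup\{\infty\}$.

Call a countable family in $S$ \emph{good} if it has finitely many non-zero terms, or has a term $\infty$, or if, for one of the two variables and some $d$, infinitely many terms contain a monomial of degree $d$ in that variable. The family $(\xi^n\zeta^n)_n$ is not good. We use three facts.
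\begin{description}
\item[G1] Families in $S_\xi$ and families in $S_\zeta$ are good.
\item[G2] Scalar multiples and finite termwise sums of good families are good.
\item[G3] A family split into good blocks is good if and only if the family of block sums is good.
\end{description}
The first two follow directly from the definition. For the third, if some block has sum $\infty$, then both families are good. Otherwise, each block has finitely many non-zero terms, all of them polynomials, and grouping affects none of the three conditions.

\medskip\noindent\textbf{The Semirings.}
Consider matrices indexed by two copies $N$ and $N'$ of $\N$, and let $e,e'$ be the diagonal projections onto these copies. Let $\Tb$ be the semiring of block upper triangular matrices whose two diagonal blocks have entries in $S_\xi$ and $S_\zeta$ respectively, and whose upper right block has entries in $S$. Let $\Tb_n$ consist of those that agree with some $\alpha e+\beta e'$, with $\alpha\in S_\xi$ and $\beta\in S_\zeta$, outside the $2n\times2n$ submatrix given by the first $n$ indices of each copy. Let $\Jb$ be the ideal of matrices of $\Tb$ with entries in $\{0,\infty\}$. Both $\Tb_n$ and $\Tb_n+\Jb$ are closed under products and countable sums. Put
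\[\K_1=\bigcup_n\Tb_n,\qquad\K_2=\K_1+\Jb.\]
A family in $\K_i$ is declared summable if its sum in $\Tb$ belongs to $\K_i$ and it is good at every entry.

\Ax1 is clear, and \Ax4 and \Ax5 follow from G3. \Ax3 follows from G1 and G2, since $\Jb$ is an ideal and the matrices of $\K_1$ have finitely many non-zero entries in each row and column. For \Ax2, let $\alpha\in\Tb_n$. The entries in the diagonal blocks of $(\alpha^k)_k$ are good by G1. An entry in the upper right block is a finite termwise sum of families
\[\Big(\sum_{i+j=k-1}p_i\,q\,r_j\Big)_k\qquad\text{with }p_i\in S_\xi,\ q\in S,\ r_j\in S_\zeta.\]
If such a family has infinitely many non-zero terms, then $q\neq0$ and, up to symmetry, some $r_j$ and infinitely many $p_i$ are non-zero. Unless a term is $\infty$, some degree in $\zeta$ then occurs infinitely often, so the family is good. Finally, $(\alpha+\beta)^k\in\alpha^k+\Jb$ for $\beta\in\Jb$, which settles \Ax2 for $\K_2$.

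Let $\K_3$ be $\K_2$ with a new zero $\bot$ adjoined. Terms $\bot$ are ignored in sums, and the empty sum is $\bot$. This semiring is rationally additive, has no zero divisors and has cardinality $2^{\aleph_0}$, while $\K_1$ is countable. Neither is locally complete: map $a$ to $\xi e$, $b$ to a matrix unit of the upper right block, and $c$ to $\zeta e'$, and sum over $\{a^nbc^n\mid n\in\N\}$.

\medskip\noindent\textbf{Decomposing an Automaton.}
Let $\Ac$ be a valid automaton over any monoid, with weights in $\K_1$ or $\K_3$. We may assume that no transition has weight $\bot$, that $R\neq\emptyset$, and that every transition lies on an accepting run. Choose $n$ and a morphism $\pi_0\colon\Delta^*\to\Tb_n$ with $\pi(\delta)\in\pi_0(\delta)+\Jb$ for all $\delta$, taking $\pi_0=\pi$ in the case of $\K_1$. Let $\theta(w)$ be the block diagonal part of $\pi_0(w)$, and let $o_\delta=e\pi_0(\delta)e'$. Then $\theta$ is a morphism, and
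\begin{equation}\label{eq:tri}
\pi_0(w)=\theta(w)+\sum_{w=u\delta v}\theta(u)\,o_\delta\,\theta(v).
\end{equation}
Let $L_\delta$ be the set of possibly empty paths from an initial state to the source of $\delta$, and let $L'_\delta$ be the set of those from its target to a final state. Thus $u\delta v\in R$ if and only if $u\in L_\delta$ and $v\in L'_\delta$.

For a rational language $L\subseteq\Delta^*$ and a morphism $\chi$ with block diagonal values, let $E(L,\chi)$ be obtained from an unambiguous expression for $L$ by replacing each $\delta$ by $\chi(\delta)\cdot\lambda(\delta)$. By G1, \emph{every} set of parses of each of its components has a summable family of weights. This property implies validity, and it is preserved by sums and by multiplication by atoms. Put
\[U_\delta=E(L_\delta,\theta)\cdot o_\delta\cdot\lambda(\delta),\qquad V_\delta=E(L'_\delta,\theta).\]
The only difficulty is that $U_\delta\cdot V_\delta$ need not be valid.

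\medskip\noindent\textbf{The Countable Semiring.}
In $\K_1$, zero divisors allow us to merge all these products into one. Let $\sigma_\delta$ be the matrix of an injection from the first $n$ indices of $N'$ into $N'$, the images being pairwise disjoint. Then $o_\delta\sigma_\delta\sigma_{\delta'}^{\mathsf T}$ is $o_\delta$ if $\delta=\delta'$, and $0$ otherwise. Consider
\[E(R,\theta)+\Big(\sum_\delta U_\delta\cdot\sigma_\delta\Big)\cdot\Big(\sum_\delta\sigma_\delta^{\mathsf T}\cdot V_\delta\Big).\]
Both operands of the main product are valid. Its parses with $\delta\neq\delta'$ have weight $0$, and the others correspond to the factorisations $w=u\delta v$ of accepting runs. Grouping those with label $m$ into finite blocks according to $w$ gives, by~\eqref{eq:tri}, the family $(e\pi(w)e')_{w\in R\cap\lambda^{-1}(m)}$. It is summable by validity of $\Ac$ and \Ax3. By \Ax4 and Lemma~\ref{lem:parse}, the expression is valid, and its semantics is $\sem\Ac$.

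\medskip\noindent\textbf{The Semiring without Zero Divisors.}
In $\K_3$, a single weight can store all the infinite entries of the series. For $m\in\lambda(R)$, let $t(m)\in\Jb$ have an entry $\infty$ exactly where $\sem\Ac(m)$ does, and let $t(m)$ be the zero matrix for other $m$. For $m\in\lambda(R)$, we have in $\Tb$
\begin{equation}\label{eq:token}
\sem\Ac(m)=t(m)+\sum_{w\in R\cap\lambda^{-1}(m)}\pi_0(w).
\end{equation}
Choose an injection $\iota\colon(N\sqcup N')\times\Delta^*\to N\sqcup N'$ that preserves the copy and avoids the first $n$ indices of each copy. Define matrices $\alpha$, $\chi(\delta)$ and $\beta$ of $\Jb$ as follows, unspecified entries being $0$. The matrix $\alpha$ has $\infty$ at the positions $(i,\iota(i,\varepsilon))$. The matrix $\chi(\delta)$ has $\infty$ at the positions $(\iota(i,w),\iota(i,w\delta))$. Row $\iota(i,w)$ of $\beta$ is row $i$ of $t(\lambda(w))$. Extending $\chi$ to a morphism, we have $\alpha\chi(w)\beta=t(\lambda(w))$. With $e'_n$ the projection onto the first $n$ indices of $N'$, consider
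\[E(R,\theta)+\sum_\delta\big(U_\delta+\alpha\cdot E(L_\delta\delta,\chi)\big)\cdot\big(e'_n\cdot V_\delta+E(L'_\delta,\chi)\cdot\beta\big).\]
The two operands of each main product are valid. In the product indexed by $\delta$, each factorisation $u\delta v$ of an accepting run with label $m$ gives four parses with label $m$, and there are no other parses. Their weights are $\theta(u)o_\delta\theta(v)$, $t(m)$, and twice the zero matrix.

If there are any such parses, the sum of their weights lies in $\Tb_n+\Jb$. At an entry where $\sem\Ac(m)$ is $\infty$, the family has a term $\infty$. At any other entry, it has finitely many non-zero terms, by~\eqref{eq:tri} and~\eqref{eq:token}. It is therefore summable, and the expression is valid. Its value is $\bot$ outside $\lambda(R)$. On $\lambda(R)$, its value is $\sem\Ac(m)$ by~\eqref{eq:tri} and~\eqref{eq:token}, because runs are non-empty and any non-empty sum of copies of $t(m)$ equals $t(m)$. This completes the proof of the proposition.

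\end{document}
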